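\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\title{\vspace{-0.8cm}Saturation in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLAIM}[THM]{Claim}
\newtheorem{DEF}[THM]{Definition}

\newcommand{\Prb}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\subs}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\sat}{\mathit{sat}}
\newcommand{\ssat}{\mathit{ssat}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}

\begin{document}
\maketitle

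\begin{abstract}
The saturation number $\sat(G,K_s)$ is the least number of edges in a maximal $K_s$-free subgraph of $G$. Kor\'andi and Sudakov found its asymptotic value for the random graph $G(n,p)$ with constant $p$, and asked what happens in sparse random graphs. We answer this question for every $s\ge4$ by showing that
\[ \sat(G(n,p),K_s)=(s-2+o(1))\,np^{-\frac{s-1}{2}}\big(\log (np^{\frac{s+1}{2}})\big)^{\frac1{s-2}} \]
in a range that includes all $p=n^{-\alpha}$ with $0<\alpha<\frac{2}{s+1}$. The leading constant comes from the Tur\'an problem: if the subgraph is allowed to contain $K_s$, it drops to $((s-2)!)^{1/(s-2)}$. There is no such gap in dense random graphs.
\end{abstract}

\section{Introduction}

Given graphs $F$ and $G$, a spanning subgraph $H\subs G$ is called $F$-saturated in $G$ if it has no copy of $F$, while every further edge of $G$ would create one. The fewest edges that such an $H$ can have is the saturation number $\sat(G,F)$. Asking for the most edges instead gives the Tur\'an problem. The subject goes back to Zykov \cite{Z49} and to Erd\H{o}s, Hajnal and Moon \cite{EHM64}, who proved that $\sat(K_n,K_s)=(s-2)n-\binom{s-1}{2}$.

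When the host is the random graph $G(n,p)$, the Tur\'an problem is understood down to its natural threshold, by the work of Conlon and Gowers \cite{CG} and Schacht \cite{S}. The saturation problem was first considered by Kor\'andi and Sudakov \cite{KS}. They showed that for constant $p$ and every $s\ge3$, with high probability
\[ \sat(G(n,p),K_s)=(1+o(1))\,n\log_{1/(1-p)}n . \]
For constant $p$, this has been followed by results on general graphs $F$ \cite{DHZ} and on hypergraphs \cite{DHKSZ}. Sparse hosts have been studied for the related notion of weak saturation \cite{BMTZ,CPSTZ}.

Kor\'andi and Sudakov also raised the problem of $K_s$-saturation for $p=o(1)$. They observed that their formula remains valid for $p\ge(\log n)^{-\eps(s)}$, and they outlined a proof that $\sat(G(n,p),K_3)=(1+o(1))\frac np\log(np^2)$ for $n^{-1/2}\ll p\ll1$. For larger cliques their construction breaks down, and they suggested that the answer might start to depend on $s$. The problem is of interest down to $p=n^{-2/(s+1)}$. Well below this point almost no edge lies in a $K_s$, so a saturated subgraph keeps almost all edges. To the best of our knowledge, no asymptotic formula was known for any $s\ge4$ and any $p=n^{-\alpha}$ with $0<\alpha<\frac2{s+1}$.

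\medskip
To see what to expect, put $k=s-2$, fix a set $A$ of $a$ vertices, and keep all edges that touch $A$. Two other vertices have about $\mu=\binom akp^{\binom k2+2k}$ copies of $K_k$ in their common neighborhood, and they have none with probability about $e^{-\mu}$. The edges left over in this way are negligible once $\mu$ reaches $\log(np^{(s+1)/2})$, and this determines $a$. However, the resulting graph contains many copies of $K_s$.

For constant $p$ this defect can be repaired at no asymptotic cost. One might expect the same in the sparse case. Indeed, a typical vertex now has such a small neighborhood that only a vanishing fraction of the edges inside it lie in a $K_{s-1}$ there. Our main result shows that the repair does have a cost, and that nothing is asymptotically better than making $A$ an $(s-2)$-partite graph.

\begin{THM}\label{thm:main}
Let $s\ge4$ be an integer and write $L=\log(np^{(s+1)/2})$. Suppose that
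\begin{equation}\label{eq:range}
\log(1/p)\gg\log\log n\qquad\text{and}\qquad L\gg(\log\log n)^{s-2}.
\end{equation}
Then with high probability
\[ \sat(G(n,p),K_s)=(s-2+o(1))\,np^{-\frac{s-1}2}L^{\frac1{s-2}} . \]
\end{THM}

In particular, for $p=n^{-\alpha}$ with $0<\alpha<\frac2{s+1}$ the saturation number is
\[ (s-2+o(1))\Big(1-\frac{\alpha(s+1)}2\Big)^{\frac1{s-2}}\,n^{1+\frac{\alpha(s-1)}2}(\log n)^{\frac1{s-2}} . \]
Putting $s=3$ in the formula gives the expression for triangles quoted above.

\medskip
Our second result measures the cost of being $K_s$-free. A spanning subgraph $H\subs G$ is \emph{$K_s$-semisaturated} in $G$ if every further edge of $G$ creates a new copy of $K_s$, whether or not $H$ already contains one. Let $\ssat(G,K_s)$ be the least number of edges in such a graph. The lower bound in \cite{KS} applies to these graphs too, so the two parameters agree asymptotically for constant $p$. In sparse random graphs they differ.

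\begin{THM}\label{thm:semi}
Under the assumptions of Theorem~\ref{thm:main}, with high probability
\[ \ssat(G(n,p),K_s)=(1+o(1))\,np^{-\frac{s-1}2}\big((s-2)!\,L\big)^{\frac1{s-2}} . \]
\end{THM}

The ratio of the two numbers tends to $\sqrt2$ for $s=4$, and this limit approaches $e$ as $s$ grows.

Section~\ref{sec:cliques} describes the cliques in small subsets of $G(n,p)$. We prove Theorem~\ref{thm:semi} in Section~\ref{sec:semi} and Theorem~\ref{thm:main} in Section~\ref{sec:strong}. Section~\ref{sec:last} lists some open problems.

\medskip
\textbf{Notation.} Throughout, $G=G(n,p)$ has vertex set $V$, condition \eqref{eq:range} holds, and
\[ k=s-2,\qquad \lambda=\log n,\qquad M=p^{-(k+1)/2},\qquad D=kL^{1/k}M . \]
Thus $n=Me^L/p$ and $M^kp^{\binom k2+k}=1$, and Theorem~\ref{thm:main} says that the saturation number is $(1+o(1))nD$. We write $\tO(f)$ for a quantity bounded by $\lambda^Cf$, where $C$ depends only on constants that have already been fixed. By \eqref{eq:range}, both $\tO(p^c)$ and $\tO(e^{-cL})$ are $o(1)$ for every fixed $c>0$.

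The \emph{weight} of a family $\mF$ of sets is $\|\mF\|=\sum_{T\in\mF}p^{|T|}$. We let $\deg_\mF(I)$ be the number of its members that contain $I$, and $\mF[Q]$ be the family of its members contained in $Q$. A vertex is \emph{joined} to a set if it is adjacent to all of it. Logarithms are natural, \emph{whp} means with probability tending to 1, and rounding is ignored where it makes no difference.

\section{Cliques in small sets}\label{sec:cliques}

The neighborhoods in a saturated graph are chosen after $G$ has been revealed, so we need information about all vertex sets of size close to $M$. In this section we show that the $k$-cliques of any such set look typical, apart from some that a random subset is likely to avoid.

We use the following standard inequalities, all of which can be found in \cite{JLR}. A \emph{$q$-random} subset contains each element independently with probability $q$.

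\begin{CLAIM}\label{cl:tools}
Let $R$ be a $q$-random subset of a finite set $\Omega$. Let $(T_i)$ be a list of nonempty subsets of $\Omega$, and put $\mu=\sum_iq^{|T_i|}$. Let $\Delta$ be the sum of $q^{|T_i\cup T_j|}$ over the ordered pairs $i\ne j$ with $T_i\cap T_j\ne\emptyset$.
\begin{enumerate}
\item (Chernoff) A binomial or hypergeometric variable $X$ satisfies $\Prb[X\ge2\Exp X+x]\le e^{-(\Exp X+x)/3}$ for $x\ge0$, and $\Prb[X\le\Exp X/2]\le e^{-\Exp X/8}$.
\item (Harris) $R$ contains no $T_i$ with probability at least $e^{-\mu/(1-q)}$.
\item (Janson) This probability is at most $\min\{e^{-\mu+\Delta/2},e^{-\mu^2/(\mu+\Delta)}\}$.
\item (Talagrand) If $\Prb[R\in\mS]\ge\beta$, then with probability at least $1-e^{-q|\Omega|/3}-\beta^{-1}e^{-y^2/(8q|\Omega|)}$ we have $|R|\le2q|\Omega|$, and $|R\setminus R'|\le y$ for some $R'\in\mS$.
\end{enumerate}
\end{CLAIM}

Chernoff's inequality and a union bound give the next claim. For its last part, expose $G[N]$ first.

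\begin{CLAIM}\label{cl:basic}
Let $b$ be fixed. Each of the following holds whp.
\begin{enumerate}[(a)]
\item For all $X,Y\subs V$, at most $2p|X||Y|+O(\lambda(|X|+|Y|))$ edges have one end in $X$ and the other in $Y$.
\item Any $i\le k$ vertices have at most $2np^i+O(\lambda)$ common neighbors.
\item Suppose that a fixed rule assigns to each pair $Y\subs N$ with $|N|\le\lambda^bM$ a family $\mC$ of subsets of $N$, depending only on $Y$ and $G[N]$. Then for every such pair, at most $2\|\mC\|n+\tO(M)$ vertices are joined to a member of $\mC$.
\end{enumerate}
\end{CLAIM}

We also need a variant of the deletion lemma of R\"odl and Ruci\'nski \cite{RR}. Its proof is the maximality argument familiar from the study of spread families (see e.g.\ \cite{ALWZ}).

\begin{LEMMA}\label{lem:del}
Let $R$ be a $q$-random subset of $\Omega$, and let $S>0$ and $0<\eps\le1$. For each $\Gamma\subs\Omega$, let $f_\Gamma$ be a nonnegative combination of indicators of events $T\subs R$, where $T\subs\Omega\setminus\Gamma$ and $|T|\le d$. Then with probability at least $1-e^{-S}$, some $\Gamma\subs R$ satisfies $|\Gamma|\le2S/\eps$ and $f_\Gamma(R)\le(1+\eps)^d\,\Exp f_\Gamma$.
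\end{LEMMA}
\begin{proof}
Suppose that the event $E$ that there is no such $\Gamma$ has probability greater than $e^{-S}$. Choose $\Gamma$ to maximize $\Prb[E,\ \Gamma\subs R]/((1+\eps)q)^{|\Gamma|}$. The maximum lies between $e^{-S}$ and $(1+\eps)^{-|\Gamma|}$, so $|\Gamma|\le2S/\eps$. By maximality, $\Prb[T\subs R\mid E,\ \Gamma\subs R]\le((1+\eps)q)^{|T|}$ for every $T$ disjoint from $\Gamma$. So the conditional expectation of $f_\Gamma$ is at most $(1+\eps)^d\Exp f_\Gamma$, which contradicts the definition of $E$.
\end{proof}

A clique is \emph{transversal} to disjoint sets $X_1,\dots,X_r$ if it consists of one vertex from each. Let $P_j(\mT)$ be the number of ordered pairs of members of $\mT$, possibly equal, that share exactly $j$ vertices. It is convenient to put
\[ w_j=M^{-j}p^{-\binom j2}=p^{j(k+2-j)/2}. \]
Then $w_k=p^k$, and
\begin{equation}\label{eq:w}
w_j\le1/M\ \ (1\le j\le k),\qquad w_j\le p^k\ \ (2\le j\le k),\qquad w_j\le p^{j+1/2}\ \ (1\le j<k).
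\end{equation}

\begin{LEMMA}\label{lem:trans}
There is a constant $0<\gamma=\gamma(k)<1/2$ such that for all fixed $b,\eps>0$, whp the following holds. For all disjoint sets $X_1,\dots,X_k$ of size at most $z\le\lambda^bM$, there are a family $\mT$ of transversal cliques and a family $\mC$ of subsets of $\bigcup X_i$, both determined by the sets $X_i$ and by $G[\bigcup X_i]$, such that
\begin{enumerate}[(i)]
\item every transversal clique lies in $\mT$ or contains a member of $\mC$, and $\|\mC\|\le p^\gamma$,
\item $\|\mT\|\le(1+\eps)\prod_i(|X_i|/M)$,
\item $P_j(\mT)\le Cz^{2k-j}p^{2\binom k2-\binom j2}$ for $1\le j\le k$, where $C=C(k,\eps)$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
We may assume that $\eps$ is small and $1\le|X_1|\le\dots\le|X_k|$, and it is enough to get $1+O(\eps)$ in (ii). Let $\gamma_r=4^{-r}$. For $r=1,\dots,k$ we construct a set $Y_r\subs X_r$, a family $\mC_r$, and two families $\mT_r,\mA_r$ of cliques transversal to $X_1,\dots,X_r$. They depend only on $X_1,\dots,X_r$ and the edges among these sets. Every transversal $r$-clique that avoids $Y_1,\dots,Y_r$ will lie in $\mT_r\cup\mA_r$ or contain a member of $\mC_r$, and we will have
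\begin{gather*}
|\mT_r|\le(1+O(\eps))\,p^{\binom r2}\prod_{i\le r}|X_i|,\qquad P_j(\mT_r)=O_\eps\Big(|X_r|^{2r-j}p^{2\binom r2-\binom j2}\Big),\\
w_r|\mA_r|\le p^{\gamma_r},\qquad \|\mC_r\|\le p^{\gamma_r}.
\end{gather*}
For $r=1$, let $\mT_1$ consist of the vertices of $X_1$, and let everything else be empty.

Suppose that stage $r<k$ is complete, and put $h=p^{\gamma_r/2}$. Call a nonempty set $I$ \emph{heavy} if its degree in $\mA_r$ or in $\mT_r$ exceeds $hp^{|I|}/w_r$. The heavy sets of the first kind have total weight at most $2^kw_r|\mA_r|/h=O(h)$. By \eqref{eq:w}, those of the second kind have total weight at most
\[ h^{-2}\sum_{I\ne\emptyset}w_r^2\deg_{\mT_r}(I)^2p^{-|I|}\le2^kh^{-2}\sum_{j=1}^rw_r^2P_j(\mT_r)p^{-j}=\tO(h^{-2}\sqrt p)=\tO(h). \]
Add all heavy sets to $\mC_r$ to obtain $\mC_{r+1}$, and let $\mF$ consist of the members of $\mT_r\cup\mA_r$ with no heavy subset.

Let $\Omega$ be the set of pairs between $X=X_{r+1}$ and the earlier sets. For $\Gamma\subs\Omega$, let $Y_{r+1}$ consist of the vertices of $X$ with $\Gamma$-degree above $\tau=p^{-\gamma_r/(8k)}$. Let $\mT_{r+1}$ consist of the sets $T\cup\{x\}$ where $T\in\mT_r$ and $x\in X$ is joined to $T$ in $G\setminus\Gamma$. Let $\mA_{r+1}$ consist of the sets $T\cup\{x\}$ where $T\in\mF$, the vertex $x\in X\setminus Y_{r+1}$ is joined to $T$ in $G\cup\Gamma$, and either $T\in\mA_r$ or some pair from $x$ to $T$ is in $\Gamma$. For fixed $\Gamma$, taking expectations over the edges in $\Omega\setminus\Gamma$ gives
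\begin{align*}
\Exp|\mT_{r+1}|&\le|X|p^r|\mT_r|,\\
\Exp P_j(\mT_{r+1})&\le|X|^2p^{2r}P_j(\mT_r)+|X|p^{2r-j+1}P_{j-1}(\mT_r),\\
w_{r+1}\Exp|\mA_{r+1}|&\le\frac{|X|}M\big(w_r|\mA_r|+2h(\tau+1)^k\big)=\tO(p^{3\gamma_r/8}).
\end{align*}
For the last line we used $w_{r+1}=w_r/(Mp^r)$, and summed $\deg_\mF(I)p^{r-|I|}\le2hp^r/w_r$ over the nonempty sets $I$ of at most $r$ $\Gamma$-neighbors of $x$.

Divide each of these variables by its expectation, omitting any that vanish identically. Let $f_\Gamma$ be their sum, with coefficient 1 for $|\mT_{r+1}|$ and $\eps$ for the others. Lemma~\ref{lem:del} with $S=(k+2)\lambda|X|$ gives $\Gamma\subs G$ with $|\Gamma|=O_\eps(\lambda|X|)$ and $f_\Gamma\le1+O(\eps)$. This yields all the bounds for stage $r+1$. As $X$ is the largest set so far, there are at most $(n+1)^{k|X|}$ choices of $X_1,\dots,X_{r+1}$ for a given $|X|$. So whp the step succeeds for all of them. Also $|Y_{r+1}|\le|\Gamma|/\tau\le p^{2\gamma}|X|$, where $\gamma=\gamma_k/(20k)$.

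Now take $\mT=\mT_k$ and put $\mA_k\cup\mC_k$ into $\mC$. It remains to handle the cliques that meet some $Y_i$. For each $i$, run the construction again with $Y_i$ in place of $X_i$, after reordering the sets by size. This time put all three final families into $\mC$; their weight is $\tO(p^{2\gamma})$. Repeat this with the new exceptional sets. Each round multiplies the product of the $k$ sizes by at most $p^{2\gamma}$, so one of the sets is empty after a bounded number of rounds. Hence there are boundedly many runs, and $\|\mC\|\le p^\gamma$.
\end{proof}

Fix $O(\lambda)$ colorings of $V$ with $k+1$ colors, such that every $(k+1)$-set receives distinct colors in one of them. A random choice shows that they exist. By a \emph{color class} we mean a class of one of these colorings.

\begin{COR}\label{cor:good}
Fix $b,b'\ge0$ and let $\delta=\lambda^{-b'}$. There is $1\le\Lambda=\tO(1)$ such that whp the following holds for every set $N$ with $|N|\le\lambda^bM$.
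\begin{enumerate}[(i)]
\item There are a family $\mG=\mG_\delta(N)$ of $k$-cliques in $N$ and a family $\mC=\mC_\delta(N)$ of subsets of $N$, both determined by $G[N]$, such that every $k$-clique in $N$ lies in $\mG$ or contains a member of $\mC$. Moreover, $\|\mC\|\le\delta$ and $\|\mG\|\le\Lambda$, every vertex has degree at most $\Lambda p^{-k}/M$ in $\mG$, and every pair has degree at most $\Lambda$.
\item For every $Y\subs N$, at most $\tO(|Y|/M+p^\gamma)\,n$ vertices are joined to a $k$-clique of $G[N]$ that meets $Y$.
\end{enumerate}
\end{COR}
\begin{proof}
For every choice of $k$ classes of one coloring, apply Lemma~\ref{lem:trans} to their intersections with $N$, and take the unions $\mT$ and $\mC$ of the resulting families. Then $\|\mC\|=\tO(p^\gamma)$ and $\|\mT\|=\tO(1)$. The bound in part (iii) of the lemma is $\tO(p^{-2k}w_j)$. So by \eqref{eq:w} and Cauchy--Schwarz, the squared degrees in $\mT$ sum to $\tO(p^{-2k}/M)$ over vertices and to $\tO(p^{-k})$ over pairs. The cliques containing a vertex or a pair that violates (i) therefore have weight $\tO(1)/\Lambda$. Take $\Lambda$ to be a large power of $\lambda$, and move these cliques to $\mC$.

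For (ii), also intersect one of the $k$ sets with $Y$, in all possible ways. The families from Lemma~\ref{lem:trans} then have total weight $\tO(|Y|/M+p^\gamma)$. Now use Claim~\ref{cl:basic}(c) and $M\le pn$.
\end{proof}

We only use part (i) for $|N|\le\lambda D$, so there we fix $b=2$. Put $h_1=\Lambda/(Mp)$, and $h_i=\Lambda p^{k-i}$ for $2\le i\le k$. The degree bounds give, for $|I|=i$,
\begin{equation}\label{eq:h}
\deg_\mG(I)\,p^{k-i}\le h_i\le\Lambda,\qquad p^ih_i\le\Lambda/M,\qquad\text{and}\quad h_i\le\Lambda\sqrt p\ \text{ if }i<k .
\end{equation}
In particular, suppose that we apply Lemma~\ref{lem:trans} to disjoint sets $X_1,\dots,X_k\subs N$. Then the transversal members of $\mG$ outside $\mT$ have weight at most $\Lambda p^\gamma=o(1)$. Also, any family of $k$-subsets of a set $Q$ has at least a $k!/k^k$ fraction of its members transversal to some partition of $Q$. So for fixed $\eps>0$, whp
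\begin{equation}\label{eq:count}
\|\mG[Q]\|\le\frac{1+\eps}{k!}\Big(\frac{|Q|}M\Big)^k+o(1)\qquad\text{for all }Q\subs N .
\end{equation}

The last claim of this section will show that different neighborhoods share few cliques.

\begin{CLAIM}\label{cl:share}
Whp, for all disjoint sets $N,J$ with $|N|\le\lambda D$ and $|J|\le M$,
\[ \sum_{v\in J}\ \sum_{K\in\mG_1(N)}\ \sum_{\emptyset\ne I\subs K\cap N_G(v)}p^kh_{|I|}=\tO(1). \]
\end{CLAIM}
\begin{proof}
Expose $G[N]$, and assume that $\mG_1(N)$ satisfies the bounds in Corollary~\ref{cor:good}. By \eqref{eq:h}, the sum has expectation at most $2^k\Lambda^2$. Apply Lemma~\ref{lem:del} to the pairs between $N$ and $J$, with $S=\tO(M)$ large enough for a union bound over $N$ and $J$. We get a set $\Gamma$ of $\tO(M)$ edges such that the terms using no edge of $\Gamma$ sum to $\tO(1)$. The terms using any one edge $vx$ sum to at most $2^k\Lambda p^k\deg_\mG(x)\le2^k\Lambda^2/M$, and the claim follows.
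\end{proof}

\section{Semisaturation}\label{sec:semi}

In this section we prove Theorem~\ref{thm:semi}. Following \cite{KS}, we say that $H$ \emph{completes} a pair $uv$ if the common neighborhood of $u$ and $v$ in $H$ contains a $k$-clique of $H$.

\subsection{Lower bound}

Let $H\subs G$ have at most $nD$ edges, and write $N_v$ for the neighborhood of $v$ in $H$. Call $v$ \emph{ordinary} if $|N_v|\le\lambda D$. All but $2n/\lambda$ vertices are ordinary. Let $\theta=\lambda^{-B}$, where $B$ is a large constant. A \emph{hub set} is a set $A$ of exactly $a=2D/(\theta p)$ vertices that includes all vertices of $H$-degree at least $\theta np$. Such a set exists, and $a=\tO(ne^{-L})=o(n)$. For an ordinary vertex $v\notin A$, define
\[ A_v=N_v\cap A,\qquad \mH_v=\{K\in\mG_1(A_v):K\text{ is a clique of }H\},\qquad \mu_v=\|\mH_v\| . \]
Both of our lower bounds rest on the following theorem.

\begin{THM}\label{thm:hubs}
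There is a constant $B$ such that for every fixed $0<\eps<1$, whp the following holds. If $H$ is $K_s$-semisaturated in $G$, has at most $nD$ edges, and has hub set $A$, then fewer than $\eps n$ ordinary vertices $v\notin A$ have $\mu_v<(1-\eps)L$.
\end{THM}

Together with \eqref{eq:count}, this shows that all but $(\eps+o(1))n$ vertices $v\notin A$ have at least $(1-O(\eps))(k!L)^{1/k}M$ neighbors in $A$. This gives the lower bound in Theorem~\ref{thm:semi}, since graphs with more than $nD$ edges satisfy it anyway.

Here is the idea of the proof. If $\mu_v<(1-\eps)L$, then the cliques inside $A$ should fail to complete about $e^{-\mu_v}n$ pairs at $v$, which is too many. The other cliques complete only a small fraction of all pairs. However, our bound on this fraction is much larger than $e^{-\mu_v}$, so we must also show that these cliques cannot be aimed at the pairs that $A$ misses. We take the two points in turn.

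\begin{LEMMA}\label{lem:nonhub}
For every fixed $b>0$ there is a constant $B$ such that whp the following holds for every $H\subs G$ with at most $nD$ edges and every hub set $A$. There are at most $\lambda^{-b}n^2$ pairs $(u,v)$ of ordinary vertices for which $G[N_u\cap N_v]$ has a $k$-clique $K\not\subs A$.
\end{LEMMA}
\begin{proof}
Let $\delta=\lambda^{-b-2}$. For each such pair, some color class $U$ contains $u$ and is disjoint from $K$. So we fix $U$, and show that there are $O(\delta n^2)$ pairs with $u\in U$ and $K\cap U=\emptyset$. Write $\mG_v=\mG_\delta(N_v\setminus U)$. The corresponding $\Lambda$ does not depend on $B$.

Let $V_1$ be a set of $m=D/\delta$ ordinary vertices. A \emph{link} is an ordered pair of distinct elements $(v,K),(v',K')$ with $v,v'\in V_1$, $K\in\mG_v$, $K'\in\mG_{v'}$ and $K\cap K'\not\subs A$. Let $\Delta(V_1)$ be the sum of $p^{|K\cup K'|}$ over all links. Given a set $\Gamma$ of pairs between $U$ and $V\setminus U$, let $f_\Gamma$ count the choices of a link and a vertex $u\in U$ joined to $K\cup K'$ in $G\setminus\Gamma$. There are $2^ne^{\tO(M^2)}$ choices for $A$, $V_1$ and $(N_v)_{v\in V_1}$. Expose $G[V\setminus U]$ and apply Lemma~\ref{lem:del}. It follows that whp, for each of these choices there is a $\Gamma$ with
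\[ |\Gamma|=O(n)+\tO(M^2)\qquad\text{and}\qquad f_\Gamma=O(n\Delta(V_1)). \]

Now fix $G,H,A$ and choose $V_1$ uniformly at random. We claim that $\Exp\Delta(V_1)\le M$ if $B$ is large. By \eqref{eq:h}, the links with $v=v'$ contribute $O(m\Lambda^2\sqrt p)=o(M)$. For the others, fix $(v,K)$ and $I=K\cap K'$, and let $i=|I|$. The number of $v'$ with $I\subs N_{v'}$ is at most $\theta np$ if $i=1$, because $I\not\subs A$. It is at most $2np^i+O(\lambda)$ if $i\ge2$. In both cases its product with $h_i$ is $O(\theta n\Lambda/M)$. So these links contribute in expectation
\[ O\big((m/n)^2\cdot n\Lambda\cdot\theta n\Lambda/M\big)=O(\theta\Lambda^2\lambda\delta^{-2}M), \]
which proves the claim.

Call $V_1$ \emph{fair} if for every ordinary $u$ and every $Y\subs N_u$ with $|Y|\le\sqrt pM$, at most $2D$ vertices of $V_1$ are joined to a $k$-clique of $G[N_u]$ meeting $Y$. There are $e^{\tO(\sqrt pM)}$ pairs $(u,Y)$. So by Corollary~\ref{cor:good}(ii) and Chernoff's inequality, $V_1$ is fair with probability at least $1-e^{-D/4}$.

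For a fair $V_1$, we split our pairs $(u,v)$ with $v\in V_1$ into four groups.
\begin{itemize}
\item Pairs with $K\notin\mG_v$. Here $u$ is joined to a member of $\mC_\delta(N_v\setminus U)$. By Claim~\ref{cl:basic}(c) there are at most $3\delta nm=3nD$ such pairs.
\item Pairs in which $u$ has $\Gamma$-degree above $\sqrt pM$. There are $\tO(\sqrt pn)$ such vertices $u$, and hence $o(nD)$ such pairs.
\item Other pairs in which $\Gamma$ has an edge from $u$ to $K$. By fairness there are at most $2nD$ of them.
\item The remaining pairs. For $x\notin A$, let $Z(u,x)$ count the $(v,K)$ such that $v\in V_1$, $x\in K\in\mG_v$, and $u$ is joined to $K$ in $G\setminus\Gamma$. Since $Z\le1+Z(Z-1)$, the number of these pairs is at most
\[ \sum_{u\in U}\sum_{x\in N_u\setminus A}Z(u,x)\le2nD+kf_\Gamma . \]
\end{itemize}
So the expected number of our pairs with $v\in V_1$ is $O(nD)$. Each pair has $v\in V_1$ with probability at least $m/n$, so there are $O(n^2D/m)=O(\delta n^2)$ pairs in all.
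\end{proof}

For the second point we record only a small part of $H$, so that a union bound is affordable. A \emph{system} consists of a set $A$ of size $a$, a subgraph $H[A]$ of $G[A]$, an integer $0\le\mu\le(1-\eps)L$, a set $V_0\subs V\setminus A$ of size $ne^{-\eps L/2}$, and a set $N_v$ of size at most $\lambda D$ for each $v\in V_0$. Together with $G[A]$, it determines $\mH_v$ and $\mu_v$ for $v\in V_0$. For $Y\subs N\subs V$, $R\subs A$ and $J\subs V_0$, define
\begin{align*}
W(N,Y)&=\{v\in V_0:G[N\cap N_v]\text{ has a $k$-clique that meets }Y\},\\
F(R)&=\{v\in V_0:H[R\cap N_v]\text{ is $K_k$-free}\},\\
\Delta(J)&=\sum_{\substack{v,v'\in J\\v\ne v'}}\ \sum_{\substack{K\in\mH_v,\ K'\in\mH_{v'}\\K\cap K'\ne\emptyset}}p^{|K\cup K'|}.
\end{align*}
The size of $F(R)$ will be compared with
\begin{equation}\label{eq:phi}
\varphi=e^{-\mu}|V_0|\ge e^{\eps L/2}M/p .
\end{equation}
Let $\Lambda_1,\Lambda_2\ge1$ be powers of $\lambda$, to be chosen later.

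\begin{DEF}
A system is \emph{admissible} if the conclusion of Corollary~\ref{cor:good}(i) with $\delta=1$ holds for each $A_v$, and
\begin{enumerate}
\item[S1.] $\mu\le\mu_v\le\mu+1$ for all $v\in V_0$,
\item[S2.] $\Delta(J)\le\Lambda_1M$ for all $J\subs V_0$ of size $M$,
\item[S3.] $|W(N,Y)|\le\Lambda_2(|Y|/M+p^\gamma)|V_0|$ for all $Y\subs N\subs A$ with $|N|\le2ap$.
\end{enumerate}
\end{DEF}

Note that admissibility depends only on the system and on $G[A]$. Let $\kappa(x)=(1+16k\lambda\Lambda_1x/M)^k$.

\begin{LEMMA}\label{lem:free}
Fix a set $V^*\supseteq A$, the graph $G[V^*]$, and an admissible system. Then with probability at least $1-\exp(-M/\lambda^{O(1)})$, a $p$-random set $R\subs A$ satisfies
\begin{enumerate}[(a)]
\item $|F(R)\cap W(N,Y)|\le\kappa(|N|)\big(M+e^{3-\mu}|W(N,Y)|\big)$ for all $Y\subs N\subs V^*$,
\item $|F(R)|\ge e^{-5}\varphi$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
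Let $t=M/(4\Lambda_1)$, and call a $t$-set $J\subs V_0$ \emph{scattered} if $\Delta(J)\le t$. For a scattered $J$, apply Janson's inequality to the list of all members of the families $\mH_v$, $v\in J$. By \eqref{eq:h}, the pairs coming from the same $v$ contribute only $\tO(\sqrt pt)$. So $\Prb[J\subs F(R)]\le e^{-t(\mu-1)}$.

By S2 and averaging, a random $t$-subset $J$ of any subset of $V_0$ with at least $M$ elements has $\Exp\Delta(J)\le2\Lambda_1t^2/M=t/2$. So at least half of these $t$-subsets are scattered. For a fixed $W\subs V_0$ and $z=M+e^{3-\mu}|W|$, Markov's inequality now gives
\[ \Prb\big[|F(R)\cap W|\ge z\big]\le\frac{2\binom{|W|}te^{-t(\mu-1)}}{\binom zt}\le2\Big(\frac{e^{2-\mu}|W|}z\Big)^t\le2e^{-t}. \]
There are at most $e^{t/3}$ pairs $Y\subs N\subs V^*$ with $|N|\le t/(4\lambda)$. So with probability at least $1-e^{-t/2}$, the inequality in (a) holds for all of them without the factor $\kappa$. Given an arbitrary $N$, split it into at most $1+4k\lambda|N|/t$ parts of size at most $t/(4k\lambda)$. Every $k$-clique lies in a union $Z$ of at most $k$ parts. So $W(N,Y)$ is the union of at most $\kappa(|N|)$ sets $W(Z,Y\cap Z)$, and (a) follows.

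For (b), note that $v\in F(R)$ whenever $R$ contains no member of $\mH_v\cup\mC_1(A_v)$. By Harris's inequality this has probability at least $e^{-(\mu+2)/(1-p)}\ge e^{-\mu-3}$. So $\Exp|F(R)|\ge e^{-3}\varphi$. As $|F(R)|\le e^\mu\varphi$, we have $|F(R)|\ge e^{-4}\varphi$ with probability at least $e^{-\mu-4}$. Hence the family $\mS$ of sets that satisfy both this inequality and (a) has probability at least $n^{-2}$.

We have $ap=\tO(M)$, so $\kappa_0=\kappa(2ap)=\tO(1)$. Let $y=M/(\lambda\Lambda_2\kappa_0)$. By Talagrand's inequality, with probability at least $1-\exp(-M/\lambda^{O(1)})$ we have $|R|\le2ap$, and there is an $R'\in\mS$ such that $Y=R\setminus R'$ has size at most $y$. Every vertex of $F(R')\setminus F(R)$ lies in $W(R,Y)$. Applying (a) to $R'$, and then S3 and \eqref{eq:phi}, we get
\[ |F(R')\setminus F(R)|\le\kappa_0\big(M+e^3\Lambda_2(y/M+p^\gamma)\varphi\big)=o(\varphi). \]
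Since $|F(R')|\ge e^{-4}\varphi$, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hubs}]
We first choose the constants. Let $\Lambda_1$ bound the sum in Claim~\ref{cl:share}; it does not depend on $B$. Choose $b$ so that $\lambda^{3-b}\kappa(\lambda D)=o(1)$, and take $B$ from Lemma~\ref{lem:nonhub}. Finally, let $\Lambda_2$ be a sufficiently large power of $\lambda$.

Given an admissible system, call $u\notin A$ \emph{typical} if for every color class $U$ containing $u$, the set $R_u=N_G(u)\cap A$ satisfies (a) and (b) of Lemma~\ref{lem:free} with $V^*=(V\setminus U)\cup A$. Fix $A$ and $U$, and expose $G[V^*]$. By Claim~\ref{cl:basic}(a), we need only consider outcomes in which $G[A]$ has at most $3a^2p$ edges. The number of systems is then at most
\[ \exp\big(\tO(M^2/p+M|V_0|)\big)=\exp\big(\tO(nMe^{-\eps L/2})\big), \]
and the same bound covers the choices of $A$ and $U$. The sets $R_u$ with $u\in U\setminus A$ are independent and $p$-random. So for a given admissible system, the probability that $n/\lambda^2$ of them violate (a) or (b) is at most $2^n\exp(-nM/\lambda^{O(1)})$. By a union bound, whp every admissible system has $n-o(n)$ typical vertices.

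Now suppose that $H$ and $A$ violate the theorem. By pigeonhole, there are an integer $0\le\mu\le(1-\eps)L$ and a set $V'$ of at least $n/\lambda^2$ ordinary vertices outside $A$ with $\mu\le\mu_v\le\mu+1$. Define $W'(N,Y)$ like $W(N,Y)$, but with $V'$ in place of $V_0$. Choose $V_0\subs V'$ of size $ne^{-\eps L/2}$ at random. By Chernoff's inequality and a union bound, some choice satisfies
\begin{equation}\label{eq:sample}
|W(N,Y)|\le\frac{2|W'(N,Y)||V_0|}{|V'|}+\tO(M)\le\Big(\frac{2\lambda^2|W'(N,Y)|}n+\tO(p)\Big)|V_0|
\end{equation}
for all $Y\subs N\subs V$ with $|N|\le\max\{2ap,\lambda D\}$. The resulting system is admissible. Indeed, S2 follows from \eqref{eq:h} and Claim~\ref{cl:share}, applied to $A_v$ and $J\setminus\{v\}$ for each $v\in J$. Property S3 follows from \eqref{eq:sample} and Corollary~\ref{cor:good}(ii).

By Lemma~\ref{lem:nonhub}, at most $n/4$ ordinary vertices $u$ have $|W'(N_u,N_u\setminus A)|>4\lambda^{-b}n$. So at least $n/2$ vertices $u$ are ordinary and typical, and satisfy $|W(N_u,N_u\setminus A)|\le9\lambda^{2-b}|V_0|$. Fix one of them, and suppose that $H$ completes $uv$ for some $v\in F(R_u)$. The clique that does so cannot lie in $A$, and it avoids some color class $U$ containing $u$. Thus $v$ lies in $W(N_u\setminus U,\,N_u\setminus(U\cup A))$, which is a subset of $W(N_u,N_u\setminus A)$. By (a), the number of such $v$ is at most
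\[ O(\lambda)\,\kappa(\lambda D)\big(M+9e^3\lambda^{2-b}\varphi\big)=o(\varphi). \]
Comparing this with (b), we see that $H$ fails to complete $\Omega(n\varphi)$ pairs. By \eqref{eq:phi}, more than $3\lambda nD/p$ of them are not edges of $H$. As $H$ is semisaturated, none of those is an edge of $G$.

For a fixed graph $H$ on $V$ that fails to complete this many non-edges, the probability that $G$ avoids them all is at most $e^{-3\lambda nD}$. There are at most $e^{2\lambda nD}$ graphs on $V$ with at most $nD$ edges, so whp this happens for none of them. This finishes the proof.
\end{proof}

\subsection{Upper bound}\label{sec:semiupper}

Fix a set $A$ of $(k!L)^{1/k}M/p+k$ vertices, and let $H_0$ consist of the edges of $G$ that touch $A$. Since $|A|=o(n)$, whp $H_0$ has $(1+o(1))n(k!L)^{1/k}M$ edges.

For $u,v\notin A$, the expected number of $k$-cliques in $A$ joined to both $u$ and $v$ is $\mu=\binom{|A|}kp^{\binom k2+2k}$, and $L\le\mu\le2L$. Apply Janson's inequality to the edge sets that these cliques require. Here
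\[ \Delta=O\Big(\sum_{j=1}^{k-1}\frac{\mu^2}{|A|^jp^{\binom j2+2j}}\Big)=O\Big(L^2\sum_{j=1}^{k-1}p^{j(k-j)/2}\Big)=o(1), \]
so $H_0$ fails to complete $uv$ with probability $O(e^{-L})$. This event is independent of whether $uv$ is an edge. So the expected number of edges of $G\setminus H_0$ that $H_0$ does not complete is $O(n^2pe^{-L})=O(nM)$. As $L\to\infty$, whp there are $o(nD)$ of them. Adding them to $H_0$ gives a semisaturated graph, and proves Theorem~\ref{thm:semi}.

\section{Strong saturation}\label{sec:strong}

We now prove Theorem~\ref{thm:main}. We keep the notation of the previous section, including the constant $B$ and $a=2D/(\theta p)$.

\subsection{Lower bound}

If $H$ is $K_s$-free, then every $H[A_v]$ is $K_{k+1}$-free. By Zykov's theorem \cite{Z49}, a $K_{k+1}$-free graph on $x$ vertices has at most $(x/k)^k$ copies of $K_k$, so we would like to replace $1/k!$ by $1/k^k$ in \eqref{eq:count}. Random analogs of Zykov's theorem are known (see \cite{AKS}), but they need about $p^{-(k+2)/2}=M/\sqrt p$ vertices, and $A_v$ is much smaller than this. We use instead that all the sets $A_v$ lie in the same graph $H[A]$. We show that this graph has so few $K_{k+1}$-free subsets of the wrong kind that most neighborhoods in $G$ contain none.

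\begin{DEF}
A graph on a vertex set $Q$ is \emph{$(\eta,m)$-structured} if there are a partition of $Q$ into at most $m$ parts and a $K_{k+1}$-free graph on the set of parts, such that all but $\eta|Q|^2p$ edges run between adjacent parts. The remaining edges are called \emph{bad}.
\end{DEF}

We start with the larger scale, where the container theorem of Balogh, Morris and Samotij \cite{BMS} and Saxton and Thomason \cite{ST} applies.

\begin{THM}[\cite{BMS,ST}]\label{thm:cont}
For every $\delta>0$ there is a constant $C$ such that the following holds for all large $x$. To each graph $S$ on $[x]$ one can assign a graph $C(S)$ on $[x]$ with at most $\delta x^{k+1}$ copies of $K_{k+1}$, so that every $K_{k+1}$-free graph $J$ on $[x]$ satisfies $S\subs J\subs S\cup C(S)$ for some $S$ with at most $Cx^{2-2/(k+2)}$ edges.
\end{THM}

The following is a standard consequence.

\begin{CLAIM}\label{cl:large}
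For every $\eta>0$ there are constants $m,C_0$ such that whp, for every set $Y$ of $n_0=C_0M/\sqrt p$ vertices, every $K_{k+1}$-free spanning subgraph of $G[Y]$ is $(\eta,m)$-structured.
\end{CLAIM}
\begin{proof}
Fix $Y$ and apply Theorem~\ref{thm:cont} to it with a small $\delta$. By Szemer\'edi's regularity lemma, each $C(S)$ has a partition into at most $m=m(\eta)$ parts, and a $K_{k+1}$-free graph on the parts, with at most $\eta n_0^2/4$ bad edges. The graphs $S$ that we need have at most $\xi n_0^2p$ edges, where $\xi=CC_0^{-2/(k+2)}$. Consider the event that some such $S\subs G$ has more than $\eta n_0^2p/2$ bad edges of $C(S)\setminus S$ in $G$. If $C_0$ is large, then $\xi\le\eta/2$ and this event has probability at most
\[ \sum_{i\le\xi n_0^2p}\binom{n_0^2}ip^i\,e^{-\eta n_0^2p/24}=e^{-\Omega(n_0^2p)} . \]
Since $n_0p\gg\lambda$, we can take a union bound over $Y$.
\end{proof}

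Fix a small $\eps>0$, and then a much smaller $\eta>0$. Put $\eta'=\eta/50$, and take $m$ and $n_0$ from Claim~\ref{cl:large} applied with $\eta'$. Let $A$ be a set of $a$ vertices and $H[A]\subs G[A]$. Call an $M$-set $Q\subs A$ \emph{wild} if $H[Q]$ is $K_{k+1}$-free but not $(\eta,m)$-structured. In the next two lemmas we assume that $G[A]$ satisfies the conclusions of Claims~\ref{cl:basic}(a) and~\ref{cl:large}.

\begin{LEMMA}\label{lem:sample}
Consider a sequence of $n_0$ vertices of $A$ in which at most $\eta'n_0$ entries repeat an earlier entry. Then the entries in a uniformly random set of $M$ positions form a wild set with probability $e^{-\Omega(M)}$.
\end{LEMMA}
\begin{proof}
Let $Y$ be the set of vertices in the sequence, and identify each of them with its first occurrence. Except with probability $e^{-\Omega(M)}$, we can couple the random set of positions so that it contains an $M/(2n_0)$-random set and is contained in a $2M/n_0$-random set.

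Suppose first that $H[Y]$ has $\eta'n_0^2p/k^2$ edge-disjoint copies of $K_{k+1}$. By Claim~\ref{cl:basic}(a), only $O(\lambda/p)$ vertices have degree above $5n_0p$ in $G[Y]$, and they touch $O(\lambda n_0)=o(n_0^2p)$ edges. Discard the copies through these vertices. We are left with $\Theta(n_0^2p)$ copies, any two of which share at most one vertex, and each vertex is in at most $5n_0p$ of them. For $q=M/(2n_0)$ we have $n_0pq^k=\Theta(1)$. So in Janson's inequality for a $q$-random set,
\[ \mu=\Theta(n_0^2pq^{k+1})=\Theta(M)\qquad\text{and}\qquad\Delta\le n_0(5n_0p)^2q^{2k+1}=O(M). \]
Hence the sample is $K_{k+1}$-free with probability $e^{-\Omega(M)}$.

Otherwise, deleting at most $\eta'n_0^2p$ edges makes $H[Y]$ $K_{k+1}$-free. Pad it with isolated vertices of $A$ and apply Claim~\ref{cl:large}. We get a partition into at most $m$ parts for which $H[Y]$ has at most $2\eta'n_0^2p$ bad edges. Apply Lemma~\ref{lem:del} to the $2M/n_0$-random set, where $f_\Gamma$ counts the bad edges inside this set that avoid $\Gamma$. With probability $1-e^{-\Omega(M)}$, there are at most $32\eta'M^2p$ of them for some $\Gamma$ of size at most $\eta'M$. With the same probability, at most $3\eta'M$ of the chosen positions hold repeated entries. By Claim~\ref{cl:basic}(a), these $4\eta'M$ exceptional vertices touch at most $9\eta'M^2p$ edges of the sample. So if the sample consists of distinct vertices, then it is $(\eta,m)$-structured.
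\end{proof}

Call a set $X\subs A$ \emph{exceptional} if $\eps D\le|X|\le D$ and at least an $\eps$ fraction of its $M$-subsets are wild. A neighborhood in $G$ has about $2D/\theta$ vertices in $A$, so it has superexponentially many subsets of size $D$. We therefore need a stronger saving than the one in Lemma~\ref{lem:sample}. To obtain it, we use the fact that conditioning on some terms of an exchangeable sequence makes the next terms nearly independent. This entropy argument is known as pinning, or correlation rounding (see e.g.\ \cite{RT}).

\begin{LEMMA}\label{lem:few}
For every $\ell$, there are at most $(ep)^{-\ell}$ exceptional sets of size $\ell$.
\end{LEMMA}
\begin{proof}
We write $\mathrm{Ent}$ for entropy and $\KL$ for relative entropy. Recall that for distributions $\pi,\nu$ and any event $E$,
\begin{equation}\label{eq:KL}
\pi(E)\log\frac1{\nu(E)}\le\KL(\pi\|\nu)+1 .
\end{equation}

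Suppose that the lemma fails. Let $x_1,\dots,x_\ell$ be a uniformly random ordering of a uniformly random exceptional $\ell$-set. Its entropy is at least $\log(\ell!(ep)^{-\ell})\ge\ell(\log a-\sigma)$, where $\sigma=\log(e^2ap/\ell)=O(\log\lambda)$. Put
\[ g_i=\log a-\mathrm{Ent}(x_{i+1}\mid x_1,\dots,x_i)\qquad(0\le i<\ell). \]
These numbers are nonnegative, they are nondecreasing by symmetry, and their sum is at most $\sigma\ell$. So $g_i\le2\sigma$ for $i\le\ell/2$. By \eqref{eq:range}, $\ell/M=\Omega(L^{1/k})\gg\sigma$. Hence some $i\le\ell/2-M$ has $g_{i+M}-g_i=o(1)$.

Given $x_1,\dots,x_i$, let $\nu$ be the conditional distribution of $x_{i+1}$, and let $\pi$ be that of $(x_{i+1},\dots,x_{i+M})$. Every coordinate of $\pi$ has distribution $\nu$. Let $\nu_0$ be the uniform distribution on $A$, and let $\mB$ be the set of orderings of wild sets. Averaging over $x_1,\dots,x_i$, we have
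\[ \Exp\,\KL(\pi\|\nu^M)=\sum_{j=0}^{M-1}(g_{i+j}-g_i)=o(M),\qquad \Exp\,\KL(\nu\|\nu_0)=g_i\le2\sigma,\qquad \Exp\,\pi(\mB)\ge\eps . \]
By Markov's inequality, we can fix $x_1,\dots,x_i$ so that $\KL(\pi\|\nu^M)=o(M)$, $\KL(\nu\|\nu_0)=O(\sigma)$ and $\pi(\mB)\ge\eps/2$. Then \eqref{eq:KL} gives $\nu^M(\mB)\ge e^{-o(M)}$.

On the other hand, the set $E$ of vertices $x$ with $\nu(x)>p^{-1/4}/a$ has $\nu_0(E)\le p^{1/4}$. By \eqref{eq:KL} and \eqref{eq:range}, $\nu(E)=O(\sigma/\log(1/p))=o(1)$. Draw $n_0$ independent vertices from $\nu$. Whatever the earlier draws were, each draw repeats one of them with probability at most $\nu(E)+n_0p^{-1/4}/a=o(1)$. So with probability $1-e^{-\Omega(n_0)}$, the sequence satisfies the assumption of Lemma~\ref{lem:sample}. Its entries in $M$ random positions have distribution $\nu^M$. Hence $\nu^M(\mB)\le e^{-\Omega(M)}$, a contradiction.
\end{proof}

\begin{COR}\label{cor:exc}
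Whp, for every set $A$ of size $a$ and every $H[A]\subs G[A]$, at most $n/\lambda$ vertices outside $A$ are joined in $G$ to an exceptional set.
\end{COR}
\begin{proof}
Fix $A$, expose $G[A]$, and assume that it satisfies the conclusions of Claims~\ref{cl:basic}(a) and~\ref{cl:large}. For a fixed $H[A]$, the vertices outside $A$ are joined to an exceptional set independently, each with probability at most $\sum_{\ell\ge\eps D}e^{-\ell}\le2e^{-\eps D}$. So $n/\lambda$ of them do so with probability $e^{-\Omega(nM/\lambda)}$. There are only $n^a2^{3a^2p}=\exp(\tO(nMe^{-L}))$ choices for $A$ and $H[A]$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $H$ be $K_s$-saturated in $G$. We may assume that it has at most $nD$ edges. Let $A$ be a hub set. By Theorem~\ref{thm:hubs} and Corollary~\ref{cor:exc}, all but $(\eps+o(1))n$ vertices $v$ are ordinary, lie outside $A$, have $\mu_v\ge(1-\eps)L$, and have a set $A_v$ that is not exceptional. It is enough to show that each such $v$ has $|A_v|\ge(1-O(\eps))D$. We may assume that $|A_v|\le D$. By \eqref{eq:count} we also have $|A_v|\ge\eps D$, as $\eps$ is small. Since $H[A_v]$ is $K_{k+1}$-free, $H[Q]$ is $(\eta,m)$-structured for all but an $\eps$ fraction of the $M$-sets $Q\subs A_v$.

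We bound $\|\mH_v[Q]\|$ for a structured $Q$. A clique with no bad edge is transversal to $k$ pairwise adjacent parts $X_1,\dots,X_k$. By Zykov's theorem, applied to the blow-up of the graph on the parts, the sum of $\prod|X_i|$ over all such sets of parts is at most $(M/k)^k$. By Lemma~\ref{lem:trans}(ii) and the remark after \eqref{eq:h}, these cliques have weight at most $(1+\eps)k^{-k}+o(1)$.

For the cliques with a bad edge, choose a partition of $Q$ to which at least a $k!/k^k$ fraction of them are transversal. Apply Lemma~\ref{lem:trans} to it with $z=M$ and with 1 in place of $\eps$. Up to weight $o(1)$, the transversal ones lie in $\mT$. By part (iii) of the lemma and \eqref{eq:w}, the squared degrees of pairs in $\mT$ sum to $O(p^{-k})$. There are at most $\eta M^2p=\eta p^{-k}$ bad edges. So by Cauchy--Schwarz, the cliques with a bad edge have weight $O(\sqrt\eta)+o(1)$, where the implied constant depends only on $k$.

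As $\eta$ is small, we get $\|\mH_v[Q]\|\le k^{-k}+2\eps$ for structured $Q$. For all other $Q$, \eqref{eq:count} gives $\|\mH_v[Q]\|\le1$. Averaging over $Q$, we obtain
\[ (1-\eps)L\le\mu_v\le(k^{-k}+4\eps)\big(|A_v|/M\big)^k . \]
Hence $|A_v|\ge(1-O(\eps))kL^{1/k}M=(1-O(\eps))D$. Since $\eps$ can be arbitrarily small, $H$ has at least $(1-o(1))nD$ edges.
\end{proof}

\subsection{Upper bound}

Fix disjoint sets $A_1,\dots,A_k$, each of size $\lceil L^{1/k}M/p\rceil$, and let $A_0$ be the rest of $V$. Let $H_0$ consist of the edges of $G$ between different sets among $A_0,\dots,A_k$. This graph is $(s-1)$-partite and hence $K_s$-free. Whp it has $(1+o(1))nD$ edges, and only $o(nD)$ edges of $G$ lie inside $A_1\cup\dots\cup A_k$.

For $u,v\in A_0$, the expected number of cliques transversal to $A_1,\dots,A_k$ and joined to both $u$ and $v$ lies between $L$ and $2L$. The calculation in Section~\ref{sec:semiupper} applies without change, and shows that whp $H_0$ completes all but $o(nD)$ edges of $G[A_0]$. As in \cite{KS}, we finish by extending $H_0$ to a maximal $K_s$-free subgraph of $G$. No completed edge can be added, so the extension has $(1+o(1))nD$ edges. This proves Theorem~\ref{thm:main}.

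\section{Concluding remarks}\label{sec:last}

Theorem~\ref{thm:main} leaves out two short ranges of $p$ above the threshold. The first is $p=(\log n)^{-\Theta(1)}$. For small exponents the formula of \cite{KS} applies and does not depend on $s$, so the dependence on $s$ must appear within this range or at its lower end. Here $G(n,p)$ has cliques of size comparable to a power of $1/p$, and it may pay to build the hub set out of them. It would be interesting to describe the transition.

The second range lies just above $n^{-2/(s+1)}$. Our upper bounds only need $L\to\infty$ there, and we expect them to be tight whenever this holds. For $p=cn^{-2/(s+1)}$ with constant $c$, it is natural to ask whether $\sat(G(n,p),K_s)/(n^2p)$ converges in probability.

\medskip
Our proof shows that in a nearly optimal saturated graph, almost every vertex sends $(1+o(1))D$ edges to a set of $\tO(D/p)$ hubs. We expect a full stability result to hold: some set of $(1+o(1))D/p$ vertices should meet almost all edges and induce an almost $(s-2)$-partite graph.

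Finally, saturation numbers of cliques in random hypergraphs of constant density were determined in \cite{DHKSZ}. It would be interesting to know which extremal problem governs the leading constant in the sparse case.

\end{document}
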